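# On complete Guichard nets and Hilbert's theorem

Claude

*Autonomous unpublished manuscript*

**Summary.** We determine all Guichard nets whose parameters range over the whole of $\mathbb R^3$. Up to Möbius transformation they are cylinders over explicit plane nets, and in particular they are cyclic. No assumption on growth, curvature or periodicity is made, and it suffices that the net is defined near one characteristic plane. In the first part we derive an energy identity and a conservation law from Lamé's equations. In the second part we prove the theorem and deduce that the generic conformally flat hypersurfaces with complete Guichard net are the cones over flat surfaces in $S^3$. It follows that no complete conformally flat hypersurface in a 4-dimensional space form has uniformly distinct principal curvatures. For cylinders, this is Hilbert's theorem.

## Introduction

A Guichard net [7] is a triply orthogonal system whose Lamé functions satisfy $l_1^2+l_2^2=l_3^2$. Up to a conformal factor its metric is
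$$g=\cos^2\varphi\,dx^2+\sin^2\varphi\,dy^2+dz^2,\qquad 0<\varphi<\tfrac\pi2, \tag{1}$$
and Lamé's equations say that $g$ is conformally flat. These nets describe the conformally flat hypersurfaces of 4-space that are *generic*, that is, have three distinct principal curvatures [2], [8].

Hertrich-Jeromin, Tjaden and Zürcher [11] showed that the Guichard nets coming from cyclic systems consist of parallel linear Weingarten surfaces, and they expected Lamé's equations to have many other solutions. Locally this is so. Further families were found by Hertrich-Jeromin and Suyama [10] and by Burstall, Hertrich-Jeromin and Suyama [1]; see also [16], and [9], [15] for the hypersurfaces with cyclic nets.

Much less is known globally. The results we are aware of are the integral formulas of Ji and Li [14] for closed hypersurfaces of $\mathbb R^4$, and the classical theorems on surfaces of constant curvature, which apply when $\varphi$ is independent of one variable. For instance, if $\varphi_z=0$ then Lamé's equations reduce to
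$$\varphi_{xx}-\varphi_{yy}=\mathrm{const}\cdot\sin2\varphi .$$
Hilbert's theorem [12], in Holmgren's form [13], says that a solution on the whole plane must leave the interval $(0,\frac\pi2)$ unless the constant is zero.

We prove the corresponding statement for the full system: *every Guichard net defined on $\mathbb R^3$, or merely on a slab $|x+y|<\varepsilon$, has $\varphi$ equal to a function of $x+y$ plus a function of $x-y$.* Thus the global nets are precisely the simplest cyclic ones, and every other net meets a singularity in each such slab.

The classical proofs use the sign of the constant above. In general that constant is replaced by a function for which we have neither a sign nor a bound. The first part provides two substitutes. On each plane $x+y=\mathrm{const}$ a certain Jacobian is nonnegative and serves as an energy. Moreover, a classical higher conserved density of the sine-Gordon equation extends to Guichard nets, and it is coercive because $\varphi$ stays in an interval of length $\frac\pi2$.

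In the second part we estimate these two quantities against each other and find that the energy vanishes. We then classify the generic conformally flat hypersurfaces with complete Guichard net in any conformally flat 4-manifold; this includes all closed ones. Finally we obtain a version of Hilbert's theorem for conformally flat hypersurfaces in space forms.

# Part I: Characteristic planes

This part is local. All objects are smooth, and $\varphi$ is the angle of a Guichard net on a simply connected parameter domain $U\subset\mathbb R^3$. The letter $C$ denotes absolute constants.

## 1. Lamé's equations

Write $\sigma=\sin2\varphi>0$ and $c=\cos2\varphi$. By [11, Part II, Section 4] or [1, Propositions 1.1 and 1.3], the metric (1) is conformally flat if and only if there is a function $h$ with
$$\begin{gathered}
h_x=-\varphi_{xz}\cot\varphi,\qquad h_y=\varphi_{yz}\tan\varphi,\qquad \sigma h_z=\varphi_{xx}-\varphi_{yy}-c\,\varphi_{zz},\\
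h_{xx}+h_{yy}+h_{zz}=(\varphi_x^2+\varphi_y^2+\varphi_z^2)_z .
\end{gathered}\tag{2}$$

**Definition (characteristic slab).** *The planes $x\pm y=\mathrm{const}$ are called characteristic. A characteristic slab is a set $\{x+y\in I\}$ or $\{x-y\in I\}$, where $I$ is an open interval, possibly all of $\mathbb R$.*

Because of the symmetry $y\mapsto-y$ we only consider the first family. Put
$$x=u+s,\qquad y=u-s,\qquad w=\varphi_u,\qquad k=\varphi_z,\qquad \Delta=\partial_u^2+\partial_z^2 .$$
The characteristic planes are now the $(s,z)$-planes, and $\nabla=(\partial_s,\partial_z)$ will denote the gradient along them. Note that $w_z=k_u$. The first three equations of (2) become
$$h_s=c\,h_u-\sigma k_u,\qquad k_s=-\sigma h_u-c\,k_u,\qquad w_s=\sigma h_z+c\,k_z. \tag{3}$$

Compute $h_{xy}$ from each of the first two equations of (2), and add the results with weights $\sin^2\varphi$ and $\cos^2\varphi$. This gives $h_{xy}=(\varphi_x\varphi_y)_z$. Together with the last equation of (2) it yields the first of the equations
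$$\Delta h=(w^2+k^2)_z,\qquad \Delta k=-2(wh_u+kh_z). \tag{4}$$
For the second, $w_{sz}=k_{su}$ and (3) give
$$\sigma\bigl(\Delta h-(w^2+k^2)_z\bigr)+c\,\bigl(\Delta k+2wh_u+2kh_z\bigr)=0 .$$
So the second equation holds on the closure of $\{c\ne0\}$. On the remaining open set $\varphi$ is constant, and the equation is trivial.

By (3) and (4) there is a function $p$ with
$$dp=(w^2+k^2-h_z)\,du+(\sigma k_z-c\,h_z)\,ds+h_u\,dz .$$
Indeed, the $(u,z)$-compatibility condition is the first equation of (4). The other two are
$$\begin{aligned}
(\sigma k_z-ch_z)_z-h_{su}&=\sigma(\Delta k+2wh_u+2kh_z)-c\bigl(\Delta h-(w^2+k^2)_z\bigr)=0,\\
(\sigma k_z-ch_z)_u&=\sigma k_{uz}-c\,h_{uz}+2ww_s=(w^2+k^2-h_z)_s .
\end{aligned}$$
Up to constants, $h$ and $p$ are the derivatives $\psi_z$ and $\psi_u$ of the potential $\psi$ of [1, Theorem 4].

We now pass to complex notation. With $D=\partial_u+i\partial_z$ let
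$$Z=D\varphi=w+ik,\qquad Y=h+ip,\qquad a=Dh,\qquad b=Dk,\qquad \Lambda=\Delta\varphi=\bar DZ .$$
Then (3) and the definition of $p$ give
$$Z_s=-i(\sigma a+cb),\quad Z_z=b,\quad Y_s=c\bar a-\sigma\bar b,\quad Y_z=i\bar a,\quad \bar DY=2\bar a+i|Z|^2. \tag{5}$$
Differentiating (3), we find
$$\Lambda_s=w_{su}+k_{sz}=2w(ch_z-\sigma k_z)-2k(ch_u-\sigma k_u)=-2(wp_s+kh_s),$$
while $\Lambda_z=\Delta k$ is given by (4). Hence
$$\Lambda_j=-2\operatorname{Im}(ZY_j),\qquad j\in\{s,z\}. \tag{6}$$

## 2. The energy

The following nonnegative functions will be used throughout:
$$E=\sigma(|a|^2+|b|^2),\qquad A=\frac{|Z|^2}{\sigma},\qquad F=|Z|(|a|+|b|),\qquad G=|b|+k^2 .$$
Since $\sigma\le1$, and by (5) and (6), they satisfy
$$|Z|^2\le A,\qquad F\le C\sqrt{AE},\qquad |Z|F\le CA\sqrt E,\qquad |\nabla\Lambda|\le CF. \tag{7}$$

We call $E$ the energy density. By (5) it is a Jacobian on the characteristic planes:
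$$E=Z_sY_z-Z_zY_s=(ZY_z)_s-(ZY_s)_z. \tag{8}$$
Multiply (8) by the square of a cutoff function $\eta$ and integrate by parts over one plane. We obtain
$$\int\eta^2E\le C\int|\eta||\nabla\eta|F\le C\int|\eta||\nabla\eta|\sqrt{AE}.$$
The Cauchy–Schwarz inequality now gives an estimate of Caccioppoli type.

**Lemma (energy).** *For every compactly supported Lipschitz function $\eta$ on the part of a plane $u=\mathrm{const}$ that lies in $U$,*
$$\int\eta^2E\,ds\,dz\le C\int A\,|\nabla\eta|^2\,ds\,dz. \tag{9}$$

## 3. A conservation law

The sine-Gordon equation has the well known conserved density $\varphi_{uu}^2-\varphi_u^4$, see [3]. Its counterpart for Guichard nets is
$$\mathcal N=\Lambda^2-w^4-2w^2k^2+k^4-4\operatorname{Im}(Z^2\bar a).$$
Let $j\in\{s,z\}$. From (6), $2Z\Lambda=\bar D(Z^2)$ and the last formula in (5) we get
$$(\Lambda^2)_j=-2\operatorname{Im}\bigl(\bar D(Z^2)\,Y_j\bigr)=-2\operatorname{Im}\bar D(Z^2Y_j)+2\operatorname{Im}\bigl(Z^2(2\bar a+i|Z|^2)_j\bigr).$$
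The last term is the sum of
$$\begin{aligned}
4\operatorname{Im}(Z^2\bar a_j)&=4\operatorname{Im}(Z^2\bar a)_j-8\operatorname{Im}(ZZ_j\bar a),\\
2(w^2-k^2)(w^2+k^2)_j&=(w^4+2w^2k^2-k^4)_j-8k^2ww_j .
\end{aligned}$$
Therefore
$$\mathcal N_j=-2\operatorname{Im}\bar D(Z^2Y_j)-8k^2ww_j-8\operatorname{Im}(ZZ_j\bar a).$$

The first term on the right is a divergence, and the second is bounded by $CFG$. For $j=z$ the third is bounded by $CFG$ as well, because $Z_z=b$. For $j=s$, (5) gives
$$-\operatorname{Im}(ZZ_s\bar a)=wE-w\sigma|b|^2+c\operatorname{Re}(Zb\bar a).$$
Here the last two terms are again bounded by $CFG$. The first is a divergence, since by (8)
$$wE=\operatorname{Re}(ZE)=\tfrac12\operatorname{Re}\bigl((Z^2Y_z)_s-(Z^2Y_s)_z\bigr).$$
All vector fields that appeared are bounded by $C|Z|F$. In view of (7) we have proved:

**Lemma (conservation law).** *For $j\in\{s,z\}$ there are a vector field $V_j$ and a function $W_j$ on $U$ such that*
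$$\mathcal N_j=\operatorname{div}V_j+W_j,\qquad |V_j|\le CA\sqrt E,\qquad |W_j|\le CFG, \tag{10}$$
*where the divergence is taken in the variables $(u,s,z)$.*

## 4. The range of the angle

We need two more consequences of $0<\varphi<\frac\pi2$. The first is that the term $\Lambda^2$ dominates in $\mathcal N$. The function
$$T(\varphi)=\tfrac65\tan\bigl(\tfrac95(\varphi-\tfrac\pi4)\bigr)$$
is bounded on $[0,\frac\pi2]$ and satisfies $\frac23T'=\frac{36}{25}+T^2$. For a compactly supported function $\chi\ge0$ on $U$, integration by parts in $u$ therefore gives
$$0\le\int\chi\,(w_u+Tw^2)^2=\int\chi\bigl(w_u^2-\tfrac{36}{25}w^4\bigr)-\tfrac23\int\chi_uTw^3 .$$
We also have
$$w_u^2=(\Lambda-k_z)^2\le\Lambda^2+2|\Lambda|G+G^2,\qquad w^2k^2\le AG,\qquad |Z|^2|a|\le CA\sqrt E.$$
Inserting these inequalities into the definition of $\mathcal N$ yields:

**Lemma (coercivity).** *For every smooth compactly supported $\chi\ge0$ on $U$,*
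$$\tfrac{11}{36}\int\chi\Lambda^2\le\int\chi\,\mathcal N+C\int\chi\Bigl((|\Lambda|+A+G)\,G+A\sqrt E\Bigr)+C\int|\chi_u|A^{3/2}. \tag{11}$$

The second consequence is that $\Lambda$ controls $A$, in spite of the denominator $\sigma$. This is a variant of Glaeser's inequality for positive functions [6].

Fix $\delta\in(0,1]$ and a point of $U$. Let $B_t$ be the disc of radius $t$ about this point in its $(u,z)$-plane, and assume $\overline{B_\delta}\subset U$. Denote by $\mathcal Mv$ the supremum of the mean values of $|v|$ over the discs $B_t$ with $t\le\delta$. For smooth $v$ and $t\le\delta$ we have, at the centre,
$$|Dv|\le C\Bigl(t\,\mathcal M(\Delta v)+t^{-3}\!\int_{B_t}|v|\Bigr),\qquad \frac1{\pi t^2}\int_{B_t}v\le v+t^2\mathcal M(\Delta v). \tag{12}$$

To see the first inequality, let $\omega_t$ be a radial mollifier supported in the disc of radius $t$, and let $\Gamma$ be the fundamental solution of $\Delta$. Then $v=\omega_t*v+(\Gamma-\omega_t*\Gamma)*\Delta v$. The second kernel vanishes outside the disc, and its gradient is at most $C/|\cdot|$. Summing over dyadic annuli gives the claim. The second inequality holds because the $t$-derivative of the mean of $v$ over $\partial B_t$ is $t/2$ times the mean of $\Delta v$ over $B_t$.

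Apply (12) to whichever of the positive functions $\varphi$ and $\frac\pi2-\varphi$ is smaller at the centre. Its value there is at most $\sigma$, so
$$|Z|\le C(t\,\mathcal M\Lambda+\sigma/t).$$
Applying (12) to $k$, with $|\Delta k|\le2F$, gives
$$|b|\le C(t\,\mathcal MF+\mathcal Mk/t).$$
Finally, $\inf_{0<t\le\delta}(t\alpha+\beta/t)\le2\sqrt{\alpha\beta}+2\beta/\delta$ for all $\alpha,\beta\ge0$. Thus:

**Lemma (pointwise bounds).** *At every point as above,*
$$A\le C\bigl(\mathcal M\Lambda+\delta^{-2}\bigr),\qquad |b|\le C\bigl(\sqrt{\mathcal MF\cdot\mathcal Mk}+\delta^{-1}\mathcal Mk\bigr). \tag{13}$$

# Part II: Complete nets

In the first two sections of this part the net is defined on the slab $|u|<3$. We will show that the mean value of $\Lambda^2$ over a flat cylinder of radius $R$ grows at most like $(\log R)^2$. The point of the argument is that, when this mean value is large, all terms in (10) and (11) other than the leading ones are bounded by a smaller power of it. No a priori bound on the solution is then required.

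## 1. Estimates on cylinders

Let $\rho=\sqrt{s^2+z^2}$. For $1\le\theta\le2$ and $r\ge1$ put
$$\Omega(\theta,r)=\{|u|<\theta,\ \rho<\theta r\}.$$
Fix $R\ge3$ and define the finite, nondecreasing function
$$X(\theta)=1+\sup_{1\le r\le R}\ r^{-2}\int_{\Omega(\theta,r)}\Lambda^2 .$$

Now fix $1\le\theta<\theta'\le2$ and write
$$X=X(\theta'),\qquad \delta=\tfrac16(\theta'-\theta),\qquad \theta_i=\theta+i\delta\quad(0\le i\le6).$$
The symbol $\lesssim$ denotes an inequality up to a factor $C\delta^{-K}$, with absolute constants $C$ and $K$. For $r\in[1,R]$ we use the mixed norms
$$\|v\|_{l,m;i}=\Bigl(\int_{|u|<\theta_i}\Bigl(r^{-2}\int_{\rho<\theta_ir}|v|^m\,ds\,dz\Bigr)^{l/m}du\Bigr)^{1/l}.$$
They obey Hölder's inequality in each of the two exponents. They increase with $i$ and, up to absolute factors, with $l$ and $m$.

The $(u,z)$-disc of radius $\delta$ about a point of $\Omega(\theta_i,r)$ lies in $\Omega(\theta_{i+1},r)$. Moreover, $\mathcal M$ is dominated by a constant times the composition $\mathcal M_u\mathcal M_z$ of the one-dimensional Hardy–Littlewood maximal operators. For $1<l,m<\infty$, the operator $\mathcal M_z$ is bounded on $L^m(ds\,dz)$. The operator $\mathcal M_u$ is bounded on $L^l(du;L^m(ds\,dz))$ by the vector-valued maximal inequality of Fefferman and Stein [4]. Hence
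$$\|\mathcal Mv\|_{l,m;i}\le C_{l,m}\|v\|_{l,m;i+1}\qquad(1<l,m<\infty). \tag{14}$$
Only finitely many pairs of exponents will occur.

*The energy.* By definition $\|\Lambda\|_{2,2;6}\le X^{1/2}$. So (13) and (14) give
$$\|A\|_{2,2;5}\lesssim X^{1/2}. \tag{15}$$
On each plane apply (9) with a cutoff between the radii $\theta_4r$ and $\theta_5r$. This gives $\|E\|_{2,1;4}\lesssim r^{-2}\|A\|_{2,1;5}$. Therefore
$$\|\sqrt E\|_{4,2;4}\lesssim r^{-1}X^{1/4},\qquad \|A\sqrt E\|_{1,1;4}\lesssim r^{-1}X^{3/4}. \tag{16}$$

*Higher integrability along the planes.* By (7), (15) and (16),
$$\|\nabla\Lambda\|_{2,4/3;4}\lesssim\|\sqrt A\|_{4,4;4}\,\|\sqrt E\|_{4,2;4}\lesssim r^{-1}X^{1/2}.$$
The Sobolev embedding $W^{1,4/3}\subset L^4$ on each disc yields
$$\|\Lambda\|_{2,4;4}\lesssim r\|\nabla\Lambda\|_{2,4/3;4}+\|\Lambda\|_{2,2;4}\lesssim X^{1/2}.$$
Using (13) and (14) once more, we get $\|\sqrt A\|_{4,8;3}\lesssim X^{1/4}$. With (7) and (16) it follows that
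$$\|k\|_{4,8;3}\lesssim X^{1/4},\qquad \|F\|_{2,8/5;3}\lesssim r^{-1}X^{1/2}. \tag{17}$$

*Decay of $k$.* Let $\eta$ be a cutoff between the radii $\theta_2r$ and $\theta_3r$. Since $k=\varphi_z$, on each plane
$$\int\eta k^4=-\int\varphi\,(3\eta k^2k_z+\eta_zk^3).$$
Here $\varphi$ is bounded, $k^2|k_z|\le\sigma A|b|\le A\sqrt E$ and $|k|^3\le A^{3/2}$. By (15) and (16) we obtain $\|k\|_{4,4;2}^4\lesssim r^{-1}X^{3/4}$, that is,
$$\|k\|_{4,4;2}\lesssim r^{-1/4}X^{3/16}. \tag{18}$$

*Decay of $G$.* From (13), (14), (17) and (18),
$$\begin{aligned}
\|b\|_{2,8/3;1}&\lesssim\|F\|_{2,8/5;2}^{1/2}\,\|k\|_{2,8;2}^{1/2}+\|k\|_{2,8/3;2}\lesssim r^{-1/4}X^{3/8},\\
\|k^2\|_{2,8/3;1}&\le\|k\|_{4,4;1}\,\|k\|_{4,8;1}\lesssim r^{-1/4}X^{7/16}.
\end{aligned}$$
Since $\frac58+\frac38=1$, we can combine these bounds with (17).

**Lemma (lower order terms).** *For all $r\in[1,R]$,*
$$\|G\|_{2,8/3;1}\lesssim r^{-1/4}X^{7/16},\qquad \|FG\|_{1,1;1}\lesssim r^{-5/4}X^{15/16}. \tag{19}$$

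## 2. Growth

Choose smooth cutoff functions $\xi$ on $\mathbb R$ and $\omega$ on $\mathbb R^2$ with values in $[0,1]$. They are to equal $1$ on the ball of radius $\theta$, to be supported in the open ball of radius $\theta_1$, and to have first derivatives at most $C/\delta$. Put
$$\chi=\xi(u)\,\omega(s/r,z/r),\qquad N(r)=r^{-2}\int\chi\,\mathcal N .$$
Rescaling $(s,z)$ by $r$ in the integral shows that
$$rN'(r)=r^{-2}\int\chi\,(s\,\mathcal N_s+z\,\mathcal N_z).$$

Insert (10) and integrate by parts. The first derivatives of $\chi s$ and $\chi z$ are $\lesssim1+\rho$. By (15), (16) and (19),
$$\begin{aligned}
|rN'(r)|&\lesssim\|(1+\rho)A\sqrt E\|_{1,1;1}+r\|FG\|_{1,1;1}\\
&\lesssim X^{1/2}J(r)+r^{-1/4}X^{15/16},
\end{aligned}$$
where
$$J(r)^2=r^{-2}\int_{\Omega(\theta_1,r)}\rho^2E.$$
Fubini's theorem and (16) with $r=R$ give
$$\int_1^RJ(r)^2\,\frac{dr}r\le\int_{\Omega(\theta_1,R)}\rho^2E\int_{\rho/\theta_1}^\infty\frac{dr}{r^3}\le2\int_{\Omega(\theta_1,R)}E\lesssim X^{1/2}.$$
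By the Cauchy–Schwarz inequality, $\int_1^RJ\,dr/r\lesssim(\log R)^{1/2}X^{1/4}$. Also $|N(1)|\le C_0:=\int_{\Omega(2,1)}|\mathcal N|$, a number that does not depend on $R$, $\theta$ or $\theta'$. Hence, for $1\le r\le R$,
$$|N(r)|\lesssim C_0+(\log R)^{1/2}X^{3/4}+X^{15/16}.$$

Next apply (11) with the same $\chi$ and divide by $r^2$. By (15), (16) and (19), the two error terms are $\lesssim X^{15/16}$. Since $\chi=1$ on $\Omega(\theta,r)$, taking the supremum over $r$ gives
$$X(\theta)\lesssim C_0+(\log R)^{1/2}X(\theta')^{3/4}+X(\theta')^{15/16}.$$
Both exponents of $X(\theta')$ are smaller than $1$. So Young's inequality provides an absolute constant $K>0$, and a constant $C_1$ depending only on $C_0$, such that
$$X(\theta)\le\tfrac12X(\theta')+C_1(\theta'-\theta)^{-K}(\log R)^2\qquad(1\le\theta<\theta'\le2).$$

We remove the first term on the right by the usual iteration [5]. Let $\tau^K=\frac34$, and apply the inequality to consecutive terms of the sequence $2-\tau^n$, $n\ge0$. This gives
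$$X(1)\le2^{-n}X(2)+C_1(1-\tau)^{-K}(\log R)^2\sum_{i=0}^{n-1}\bigl(\tfrac23\bigr)^i .$$
As $X(2)$ is finite, we may let $n\to\infty$. We conclude that
$$\int_{\Omega(1,R)}\Lambda^2\le C_2R^2(\log R)^2\qquad\text{for all }R\ge3,$$
with $C_2$ independent of $R$. Now use (13) with $\delta=\frac12$, the $L^2$-boundedness of $\mathcal M$, and the Cauchy–Schwarz inequality to pass from $\Lambda$ to $A$.

**Proposition.** *For a Guichard net defined on the slab $|u|<3$ there is a constant $C_3$ such that*
$$\int_{|u|<1/2,\ \rho<R}A\le C_3R^2\log R\qquad\text{for all }R\ge3. \tag{20}$$

## 3. Guichard nets on a slab

The growth in (20) is slow enough to force the energy to vanish. Given integers $2\le n_0<n_1$, let $L=\sum_{n=n_0}^{n_1}1/n$. Let $\eta(\rho)$ be the continuous function that

- equals $1$ for $\rho\le2^{n_0}$,
- decreases linearly by $1/(nL)$ on $[2^n,2^{n+1}]$ for $n_0\le n\le n_1$,
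- vanishes for $\rho\ge2^{n_1+1}$.

Integrate (9) over $|u|<\frac12$ and use (20):
$$\int_{|u|<1/2,\ \rho<2^{n_0}}E\le CC_3\sum_{n=n_0}^{n_1}\frac{4^n\,n}{(2^n\,nL)^2}=\frac{CC_3}{L}.$$
Letting $n_1\to\infty$ and then $n_0\to\infty$, we find $E=0$ for $|u|<\frac12$.

Translations and dilations of the parameter space carry Guichard nets to Guichard nets. So, for a net on any slab $\{u\in I\}$, this argument applies around every plane of the slab. Thus $a=b=0$ everywhere.

By (3) we then have $k_u=k_s=k_z=0$ and $w_s=0$. The constant $k=\varphi_z$ is zero, because $\varphi$ is bounded on the $z$-lines. Together with $\varphi_{us}=0$ this means
$$\varphi=\varphi_+(u)+\varphi_-(s). \tag{21}$$

Conversely, given (21), consider the plane net
$$\zeta=\int e^{2i\varphi_+(u)}\,du+\int e^{-2i\varphi_-(s)}\,ds\ \in\mathbb C. \tag{22}$$
It satisfies $\zeta_x=e^{i(\varphi_+-\varphi_-)}\cos\varphi$ and $\zeta_y=ie^{i(\varphi_+-\varphi_-)}\sin\varphi$. So the cylinder $(\zeta,z)$ in $\mathbb C\times\mathbb R$ induces the metric (1). By Liouville's theorem on conformal maps, every net in $S^3$ with this angle is a Möbius image of the cylinder. We have proved our main result.

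**Theorem (global Guichard nets).** *Every Guichard net defined on $\mathbb R^3$, or on a characteristic slab, has an angle of the form (21), with $u=\frac12(x+y)$ and $s=\frac12(x-y)$. It is Möbius equivalent to the cylinder $(\zeta,z)$ over the plane net (22). In particular, it is cyclic, and its surfaces $z=\mathrm{const}$ belong to a parabolic sphere pencil. Conversely, any two functions with $0<\varphi_++\varphi_-<\frac\pi2$ define such a net.*

The theorem applies in particular to all triply periodic Guichard nets.

The direction of the slab is essential. Let $\lambda=\alpha x+\beta y+\gamma z$ be a nonzero linear function. On the half space $\lambda<0$ put
$$\varphi=2\arctan e^\lambda\in(0,\tfrac\pi2),$$
an angle of the Bianchi type considered in [10]. Here $\varphi'=\sin\varphi$ and $\varphi''=\sigma/2$, where the prime denotes $d/d\lambda$. The first three equations of (2) read
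$$h_x=-\alpha\gamma\cos^2\varphi,\qquad h_y=\beta\gamma\sin^2\varphi,\qquad h_z=\tfrac12(\alpha^2-\beta^2-\gamma^2c).$$
They are compatible, with $\operatorname{Hess}h=\gamma\sigma\varphi'\,d\lambda^2$, and the fourth equation of (2) follows. This angle has the form (21) only if $\gamma=0$ and $\alpha^2=\beta^2$. So *the conclusion of the theorem holds on a half space if and only if its boundary is a characteristic plane.*

## 4. Conformally flat hypersurfaces

Let $f:M^3\to\bar M^4$ be a connected, generic, conformally flat hypersurface in a conformally flat Riemannian manifold. Denote its induced metric by $\mathrm I$, its principal curvatures by $\kappa_1<\kappa_2<\kappa_3$, and an orthonormal principal coframe by $\omega_1,\omega_2,\omega_3$. The conformal fundamental forms
$$\gamma_i=\sqrt{|(\kappa_i-\kappa_j)(\kappa_i-\kappa_l)|}\;\omega_i,\qquad\{i,j,l\}=\{1,2,3\},$$
do not change under conformal changes of the ambient metric. They are closed [2], [8]. Hence
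$$\hat g=\gamma_1^2+\gamma_2^2+\gamma_3^2$$
is a globally defined flat metric on $M$.

**Definition (complete net).** *The Guichard net of $f$ is called complete if $\hat g$ is a complete metric.*

Put
$$P=\sqrt{(\kappa_2-\kappa_1)(\kappa_3-\kappa_2)},$$
and define $\varphi\in(0,\frac\pi2)$ by
$$\kappa_2-\kappa_1=P\tan\varphi,\qquad\kappa_3-\kappa_2=P\cot\varphi. \tag{23}$$
In coordinates with $(dx,dy,dz)=(\gamma_1,\gamma_3,\gamma_2)$, the metric $P^2\,\mathrm I$ is the metric (1). In particular $\hat g\ge P^2\,\mathrm I$. So the net is complete whenever $P^2\,\mathrm I$ is complete, for example when $M$ is closed.

Suppose that the net is complete. Then $(x,y,z)$ identifies the universal cover of $M$ with $\mathbb R^3$. Continuing the conformal charts of $\bar M$ along this cover, we develop $f$ into an immersion $\tilde f:\mathbb R^3\to S^4$. By the main theorem, $\varphi_z=0$ and $\varphi_{xx}=\varphi_{yy}$.

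Consequently the metric $\mathrm I_0=\cos^2\varphi\,dx^2+\sin^2\varphi\,dy^2$ is flat. Together with the principal curvatures $-\tan\varphi$ and $\cot\varphi$ in the $x$- and $y$-directions, it satisfies the Gauss and Codazzi equations of a surface $f_0:\mathbb R^2\to S^3$. The cone
$$(x,y,z)\longmapsto e^zf_0(x,y)\in\mathbb R^4 \tag{24}$$
has induced metric $e^{2z}g$ and principal curvatures $e^{-z}(-\tan\varphi,\,0,\,\cot\varphi)$.

Comparing with (23), we see that the cone and $\tilde f$ have the same metric $P^2\,\mathrm I$, the same principal directions and the same quotients $(\kappa_i-\kappa_j)/P$. These data determine the Möbius metric and the Möbius second fundamental form. By Wang's congruence theorem [17], umbilic-free hypersurfaces of dimension at least three that share these two forms are Möbius equivalent. Conversely, the cone (24) has $\hat g=dx^2+dy^2+dz^2$. This proves:

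**Theorem (hypersurfaces with complete net).** *A generic conformally flat hypersurface in a conformally flat 4-manifold has a complete Guichard net if and only if its development is Möbius equivalent to a cone (24). Here $f_0:\mathbb R^2\to S^3$ is a flat surface with metric $\mathrm I_0$ and principal curvatures $-\tan\varphi$, $\cot\varphi$, and $\varphi$ has the form (21). In particular, every closed generic conformally flat hypersurface develops into such a cone.*

Closed examples do exist: take the product of any flat torus in $S^3$ with the circle factor of $S^3\times S^1$.

## 5. Hilbert's theorem

Finally, let the ambient space be the simply connected space form $Q^4_\epsilon\subset S^4$ of curvature $\epsilon\in\{1,0,-1\}$. Assume that $\mathrm I$ is complete, that $P>0$, and that $P^2\,\mathrm I$ is complete too. By the last theorem, $\tilde f$ is the image of a cone (24) under a Möbius transformation $\mu$.

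The $z$-lines are then circular arcs from $\mu(0)$ to $\mu(\infty)$. If one of these two points belonged to $Q^4_\epsilon$, half of a $z$-line would be a divergent curve of finite length in the universal cover of $M$. This contradicts completeness, so both points lie outside $Q^4_\epsilon$. For $\epsilon\ge0$ that is impossible, since $Q^4_\epsilon$ omits at most one point of $S^4$.

For $\epsilon=-1$ both points lie on the boundary sphere of $Q^4_{-1}$. Thus $\mu^{-1}(Q^4_{-1})$ is a half space $\langle\,\cdot\,,v\rangle>0$ with $|v|=1$. Its hyperbolic metric induces on the cone the metric $\mathrm I=g/\langle f_0,v\rangle^2$. Hence $P=\langle f_0,v\rangle$.

Suppose that $P\ge P_0>0$. Since $g=\mathrm I_0+dz^2$ is complete, $(\mathbb R^2,\mathrm I_0)$ is a Euclidean plane. Let $d_0$ be the distance from a point of this plane. The function $P+\frac14P_0\,d_0^2$ attains a minimum, and there
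$$\operatorname{Hess}P\ge-\tfrac12P_0\,\mathrm I_0.$$
On the other hand, if $n$ is the unit normal of $f_0$ in $S^3$ and $\mathrm{II}_0$ is its second fundamental form, then
$$\operatorname{Hess}P=-P\,\mathrm I_0+\langle n,v\rangle\,\mathrm{II}_0.$$
The form $\mathrm{II}_0$ is indefinite. On a unit null vector of $\mathrm{II}_0$ the Hessian equals $-P\le-P_0$, a contradiction.

It remains to observe that $P^2\,\mathrm I$ is complete if $\mathrm I$ is complete and $(1+d)P$ is bounded below by a positive constant, where $d$ is the distance from a fixed point of $M$. Indeed, $\int P$ is then infinite along every divergent curve. We arrive at:

**Theorem (Hilbert's theorem for conformally flat hypersurfaces).** *Let $M^3$ be a complete conformally flat hypersurface in a 4-dimensional space form, with principal curvatures $\kappa_1\le\kappa_2\le\kappa_3$. Then*
$$\inf_M\,(\kappa_2-\kappa_1)(\kappa_3-\kappa_2)=0 .$$
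*In $\mathbb R^4$ and in $S^4$ we even have*
$$\inf_M\,(1+d)^2(\kappa_2-\kappa_1)(\kappa_3-\kappa_2)=0 .$$

The cylinder over a surface of curvature $-1$ in $\mathbb R^3$ is conformally flat and has $(\kappa_2-\kappa_1)(\kappa_3-\kappa_2)\equiv1$. So this theorem contains Hilbert's, which was not used in the proof.

By Cartan's theorem [2], a conformally flat hypersurface of dimension at least four has a multiple principal curvature at every point. In dimension three this fails locally, and our theorem shows that completeness restores it asymptotically. We do not know whether $\mathbb R^4$ contains a complete generic conformally flat hypersurface; its Guichard net would have to be incomplete.

## References

1. F. Burstall, U. Hertrich-Jeromin, Y. Suyama: *Curvilinear coordinates on generic conformally flat hypersurfaces and constant curvature 2-metrics*; J. Math. Soc. Japan **70** (2018) 617–649, arXiv:1602.08180
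2. E. Cartan: *La déformation des hypersurfaces dans l'espace conforme réel à $n\ge5$ dimensions*; Bull. Soc. Math. France **45** (1917) 57–121
3. R. Dodd, R. Bullough: *Polynomial conserved densities for the sine-Gordon equations*; Proc. Roy. Soc. London A **352** (1977) 481–503
4. C. Fefferman, E. Stein: *Some maximal inequalities*; Amer. J. Math. **93** (1971) 107–115
5. M. Giaquinta, E. Giusti: *On the regularity of the minima of variational integrals*; Acta Math. **148** (1982) 31–46
6. G. Glaeser: *Racine carrée d'une fonction différentiable*; Ann. Inst. Fourier **13** (1963) 203–210
7. C. Guichard: *Sur les systèmes triplement indéterminés et sur les systèmes triple-orthogonaux*; Scientia 25, Gauthier-Villars, Paris 1905
8. U. Hertrich-Jeromin: *On conformally flat hypersurfaces and Guichard's nets*; Beitr. Alg. Geom. **35** (1994) 315–331
9. U. Hertrich-Jeromin, Y. Suyama: *Conformally flat hypersurfaces with cyclic Guichard net*; Int. J. Math. **18** (2007) 301–329
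10. U. Hertrich-Jeromin, Y. Suyama: *Conformally flat hypersurfaces with Bianchi-type Guichard net*; Osaka J. Math. **50** (2013) 1–30
11. U. Hertrich-Jeromin, E.-H. Tjaden, M. T. Zürcher: *On Guichard's nets and Cyclic systems*; arXiv:dg-ga/9704003
12. D. Hilbert: *Ueber Flächen von constanter Gaussscher Krümmung*; Trans. Amer. Math. Soc. **2** (1901) 87–99
13. E. Holmgren: *Sur les surfaces à courbure constante négative*; C. R. Acad. Sci. Paris **134** (1902) 740–743
14. X. Ji, T. Li: *Generic conformally flat hypersurfaces in $\mathbb R^4$*; arXiv:1709.01657
15. J. P. dos Santos, R. Tojeiro: *Cyclic conformally flat hypersurfaces revisited*; arXiv:2006.13928
16. Y. Suyama: *Generic conformally flat hypersurfaces and surfaces in 3-sphere*; arXiv:2003.13950
17. C. P. Wang: *Moebius geometry of submanifolds in $S^n$*; Manuscripta Math. **96** (1998) 517–534
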